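# A short proof of Kapovich's fibration theorem for complex surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovich proved that, for an aspherical compact complex surface, every epimorphism of the fundamental group onto a hyperbolic surface group with finitely presentable kernel is induced by a holomorphic submersion. We give a short proof. The Castelnuovo–de Franchis lemma produces the map. One Mayer–Vietoris splitting and the adjunction formula then exclude all singular fibres at once. The proof treats Kähler and non-Kähler surfaces together, and it gives a necessary and sufficient condition that holds without asphericity.

## 1. Introduction

Throughout, $X$ is a compact connected complex surface and $S$ is a closed orientable real surface of genus $g\ge2$. We fix an exact sequence
$$1\longrightarrow K\longrightarrow \pi_1(X)\xrightarrow{\ \varphi\ }\pi_1(S)\longrightarrow 1$$
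and let $Y\to X$ be the covering with fundamental group $K$. Homology has integer coefficients unless stated otherwise.

**Theorem A** (Kapovich [Ka]). *If $X$ is aspherical and $K$ is finitely presentable, then $\varphi$ is induced by a holomorphic submersion $X\to S$, for some complex structure on $S$.*

We prove the following stronger statement.

**Theorem B.** *The epimorphism $\varphi$ is induced by a holomorphic submersion $X\to S$, for some complex structure on $S$, if and only if $H_1(Y)$ and $H_2(Y)$ are finitely generated.*

Theorem B implies Theorem A. If $X$ is aspherical, then $H_i(Y)=H_i(K)$. These groups are finitely generated for $i\le2$ when $K$ is finitely presentable, or merely of type $FP_2$.

The "only if" part of Theorem B is immediate. A submersion $X\to S$ is a fibre bundle, and $Y$ is its pull-back to the contractible universal cover of $S$. So $Y$ is homotopy equivalent to a compact fibre. We prove the "if" part in §3.

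### Earlier proofs

Kapovich obtains a holomorphic map to a curve from the classification of surfaces and the $L^2$ theory of [ABR]. He studies its singular fibres through their Milnor fibrations, treating multiple fibres separately. An argument in the style of Bestvina and Brady then produces a nonzero element of $\pi_2(X)$.

The shortest published route that I know is indicated in [Ko, Remark 1], and its ingredients are listed in [Py, §3]. It has three stages.

1. By a theorem of Hillman [Hi2, Theorem 1.19], $K$ is a two-dimensional Poincaré duality group.
2. By the theorem of Eckmann, Müller and Linnell [Ec], $K$ is therefore a surface group.
3. When $K$ is a surface group of genus at least two, the result is due to Hillman [Hi1] and Kotschick [Ko]. Kotschick's short proof uses the classification of surfaces, the Siu–Beauville theorem and the Zeuthen–Segre formula. Catanese [Ca2, Theorem 6.3] treats smaller genus for Kähler surfaces.

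Nicolás and Py [NP] give a short homological argument, valid in every dimension, for a given pencil whose critical points are isolated.

### What is new

The proof below uses no classification of surfaces, $L^2$ theory, Poincaré duality groups, Zeuthen–Segre formula, Milnor fibres or Morse theory. Its main step is a direct proof that $H_2(Y,F)=0$ for a regular fibre $F$, obtained by cutting $Y$ along the preimage of a single geodesic. This one vanishing statement excludes reducible, multiple and singular fibres.

A parity argument also constructs the map without a Kähler hypothesis. This matters at full generality. A principal elliptic bundle over $S$ with nonzero Chern class satisfies the hypotheses of Theorem A, with $K=\mathbb Z^2$, but is not Kähler.

I have not seen Theorem B stated before. The ideas have the following precedents.

* Step 1 adapts Catanese's isotropic subspace method [Ca1] and his use of normal subgroups of surface groups [Ca2].
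* Moving a compact set to either side of a cut, as in Step 2, is a device from Milnor's work on infinite cyclic coverings [Mi].
* The principle that finiteness upstairs should force a homology fibre bundle appears in [KP] and [FK]. Liu, Maxim and Wang [LMW] prove it rationally over aspherical projective bases with ample cotangent bundle.
* Step 3 is a variant of the result of Fernández de Bobadilla and Kollár [FK] that an integral homology fibre bundle of curves with smooth total space is smooth.

The only results we assume are the classical facts in §2 and basic topology.

## 2. Classical facts

**(F1) Holomorphic 1-forms** [BHPV, §IV.2]. *Holomorphic 1-forms on $X$ are closed. The real-linear map $H^0(X,\Omega^1)\to H^1(X;\mathbb R)$, $\omega\mapsto[\operatorname{Re}\omega]$, is injective, and its image has codimension at most one.*

For Kähler surfaces this follows from the Hodge decomposition. In general it is due to Kodaira.

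**(F2) Castelnuovo–de Franchis** [BHPV, §IV.5]. *Let $\omega_1,\dots,\omega_r$, with $r\ge2$, be linearly independent holomorphic 1-forms on $X$ such that $\omega_1\wedge\omega_i=0$ for all $i$. Then there is a holomorphic surjection $f:X\to C$ with connected fibres onto a compact Riemann surface such that each $\omega_i$ is the pull-back of a holomorphic 1-form on $C$.*

We recall the usual proof, to show that it needs no Kähler metric. Write $\omega_2=u\omega_1$ with $u$ meromorphic and nonconstant. Closedness gives $du\wedge\omega_1=0$, so $du\wedge\omega_i=0$ for all $i$. Blow up to make $u$ a holomorphic map to $\mathbb P^1$, and let $f$ be the map with connected fibres in its Stein factorization. Over a coordinate disc of regular values, $\omega_i=v_if^*dt$ with $v_i$ holomorphic, hence constant on fibres. So $\omega_i$ descends to the set of regular values. The descended form extends holomorphically over each critical value, as one sees on a small disc on which $f$ is $z\mapsto z^m$. Thus $C$ has genus at least $r\ge2$. Hence $f$ contracts the exceptional rational curves and is defined on $X$.

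**(F3) Surface groups.** *Let $\Pi$ be the fundamental group of a closed orientable surface of genus at least two.*

* *Subgroups of infinite index in $\Pi$ are free. A finitely generated normal subgroup of infinite index is trivial* [Ca2, Lemma 3.4].
* *Every epimorphism $\Pi\to\Pi$ is an isomorphism*, since $\Pi$ is finitely generated and residually finite [He].
* *Every automorphism of $\Pi$ is induced by a diffeomorphism* (Dehn–Nielsen; see [FM, Chapter 8]).

**(F4) Curves on a complex surface** [BHPV, Chapter II]. *Distinct irreducible compact curves that meet have positive intersection number. If $Z$ is a reduced irreducible compact curve whose normalization has genus $\hat h$, and $\kappa$ is the canonical class, then*
$$\kappa\cdot Z+Z\cdot Z\ \ge\ 2\hat h-2,$$
*with equality if and only if $Z$ is smooth.*

The last statement is the adjunction formula. The ambient surface need not be compact.

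## 3. Proof of Theorem B

Assume that $H_1(Y)$ and $H_2(Y)$ are finitely generated.

### Step 1. The epimorphism $\varphi$ is induced by a holomorphic map with connected fibres

Since $S$ is aspherical, $\varphi$ is induced by a continuous map. It therefore gives a ring homomorphism $\varphi^*:H^*(S;\mathbb R)\to H^*(X;\mathbb R)$, which is injective in degree one.

By (F1) there is a subspace $U\subset H^1(S;\mathbb R)$ of dimension $2g-1$ and an injective real-linear map $b\mapsto\omega_b$ from $U$ to $H^0(X,\Omega^1)$ with $\varphi^*b=[\operatorname{Re}\omega_b]$. An alternating form on a space of odd dimension is degenerate. So some nonzero $a\in U$ satisfies $a\smile b=0$ for all $b\in U$.

For $b\in U$ put $\sigma=\omega_a\wedge\omega_b$. The form $\operatorname{Re}\omega_a\wedge\operatorname{Re}\omega_b$ is exact and $\bar\sigma$ is closed. Comparing types and applying Stokes' theorem gives
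$$\int_X\sigma\wedge\bar\sigma=4\int_X\operatorname{Re}\omega_a\wedge\operatorname{Re}\omega_b\wedge\bar\sigma=0 .$$
Hence $\omega_a\wedge\omega_b=0$.

The complex span of the $\omega_b$ has real dimension at least $2g-1$, so it has complex dimension at least $g$. Apply (F2) to a basis of this span beginning with $\omega_a$. We obtain $f:X\to C$ with connected fibres, where $C$ has genus at least $g$ and $\omega_a=f^*\eta$ for a holomorphic form $\eta$ on $C$.

Because the fibres are connected, $f_*:\pi_1(X)\to\pi_1(C)$ is onto. So $N=f_*(K)$ is normal. Since $f^*[\operatorname{Re}\eta]=\varphi^*a$, the class $[\operatorname{Re}\eta]$ is a nonzero homomorphism $\pi_1(C)\to\mathbb R$ that vanishes on $N$. Thus $N$ has infinite index, and is free. Its abelianization is a quotient of $H_1(K)=H_1(Y)$, so $N$ has finite rank. By (F3), $N$ is trivial.

It follows that $f_*=\theta\circ\varphi$ for an epimorphism $\theta:\pi_1(S)\to\pi_1(C)$. Abelianizing shows that $C$ has genus at most $g$, hence exactly $g$. By (F3), $\theta$ is an isomorphism induced by a diffeomorphism. We use this diffeomorphism to identify $S$ with $C$. Then $f:X\to S$ is holomorphic and induces $\varphi$.

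### Step 2. The group $H_2(Y,F)$ vanishes for a regular fibre $F$

Let $\mathbb H\to S$ be the universal covering by the hyperbolic plane. Then $Y=X\times_S\mathbb H$, and $f$ lifts to a proper, $\pi_1(S)$-equivariant holomorphic map
$$p:Y\to\mathbb H$$
with connected fibres. Since $f$ has finitely many critical values, the set $\Sigma$ of critical values of $p$ is closed and discrete. By Ehresmann's theorem, $p$ is a fibre bundle over $\mathbb H\setminus\Sigma$.

As $\Sigma$ is countable, some complete geodesic $\ell$ misses it. Let $\mathbb H_\pm$ be the two closed half-planes bounded by $\ell$. Put
$$Y_\pm=p^{-1}(\mathbb H_\pm),\qquad M=p^{-1}(\ell),$$
and let $F$ be a fibre contained in $M$. Then $M\cong F\times\mathbb R$, and $Y_+$ and $Y_-$ are manifolds with common boundary $M$. By Mayer–Vietoris, the inclusions induce an isomorphism
$$H_2(Y_+,M)\oplus H_2(Y_-,M)\ \xrightarrow{\ \cong\ }\ H_2(Y,M).\tag{1}$$

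*We claim that each summand maps onto $H_2(Y,M)$.* By symmetry it suffices to treat $Y_+$.

The exact sequence $H_2(Y)\to H_2(Y,F)\to H_1(F)$ shows that $H_2(Y,F)$ is finitely generated. So there is a compact set $E\supset F$ such that $H_2(E,F)\to H_2(Y,F)$ is onto. The half-plane $\mathbb H_+$ contains arbitrarily large balls, and $\pi_1(S)$ acts cocompactly on $\mathbb H$ by isometries. Hence some deck transformation $\tau$ carries $E$ into the interior of $Y_+$. Consequently the map
$$H_2(Y_+,A)\longrightarrow H_2(Y,A)\tag{2}$$
is onto for $A=\tau F$.

Join the point $p(\tau F)$ to $\ell$ by an embedded arc in $\mathbb H_+\setminus\Sigma$ that meets $\ell$ only at its endpoint. Let $W$ be the preimage of the union of this arc and $\ell$. That union is contractible, so $W$ is a trivial bundle over it. The inclusions $\tau F\subset W$ and $M\subset W$ are therefore homotopy equivalences. Thus (2) is onto for $A=W$, and then for $A=M$. This proves the claim.

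If one summand of a direct sum is the whole group, the other is zero. So both summands in (1) vanish, and
$$H_2(Y,F)\cong H_2(Y,M)=0 .$$

### Step 3. The map $p$ is a submersion

By Step 2, $H_2(F)\to H_2(Y)$ is onto and $H_1(F)\to H_1(Y)$ is injective. Dualizing the second statement, $H^1(Y;\mathbb R)\to H^1(F;\mathbb R)$ is onto. Writing $h$ for the genus of $F$, we obtain:

**(a)** The class $[F]$ generates $H_2(Y)$.

**(b)** The alternating form $B(x,y)=\langle x\smile y,[F]\rangle$ on $H^1(Y;\mathbb R)$ has rank $2h$.

Every fibre of $p$, counted with multiplicities, has class $[F]$. Indeed, each is Poincaré dual to the pull-back of the positive generator of $H^2_c(\mathbb H)$. In particular $F\cdot F=0$, so by (a) the intersection form on $H_2(Y)$ is zero. By (F4), $\kappa\cdot F=2h-2$.

The class $[F]$ has infinite order. This follows from (b) if $h>0$, and from $\kappa\cdot F=-2$ if $h=0$.

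Now consider any fibre of $p$.

*It is irreducible.* Otherwise, since it is connected, two of its components would meet. They would have positive intersection number, but the intersection form is zero.

*It is reduced.* Write it as $mZ$, with $Z$ reduced and irreducible. Then $m[Z]=[F]$ generates the infinite cyclic group $H_2(Y)$, so $m=1$.

*It is smooth.* Let $\nu:\hat Z\to Z\subset Y$ be the normalization, and let $\hat h$ be the genus of $\hat Z$. Since $\nu_*[\hat Z]=[F]$, we have
$$B(x,y)=\langle\nu^*x\smile\nu^*y,[\hat Z]\rangle .$$
So $B$ has rank at most $2\hat h$, and (b) gives $h\le\hat h$. Therefore
$$\kappa\cdot Z+Z\cdot Z=\kappa\cdot F=2h-2\le2\hat h-2 .$$
By (F4), equality holds and $Z$ is smooth.

Thus, for every $t\in\mathbb H$, the function $p-t$ vanishes to order one along a smooth curve and nowhere else. So $dp$ never vanishes. Hence $p$ is a submersion, and so is $f$. This proves Theorem B, and with it Theorem A. $\qquad\blacksquare$

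## 4. Remarks

**Elliptic bases.** Steps 2 and 3 use only the finite generation of $H_2(Y)$, and they work unchanged with the Euclidean plane in place of $\mathbb H$. They therefore prove the following statement.

*Let $f:X\to C$ be a holomorphic surjection with connected fibres onto a curve of positive genus, with universal cover $\widetilde C$. If $f$ has a critical point, then $H_2(X\times_C\widetilde C)$ is not finitely generated.*

For surfaces, and with integer coefficients, this removes the hypothesis of isolated critical points from the main theorem of [NP].

**Sharpness.** Let $D\to S$ be a double covering of curves with nonempty branch locus. In each example below, $\varphi$ is induced by the evident map to $S$ and is not induced by a submersion.

* The condition on $H_2(Y)$ cannot be dropped. If $X$ is the blow-up of $S\times\mathbb P^1$ at a point, then $H_1(Y)=0$.
* The condition on $H_1(Y)$ cannot be dropped. If $X=D\times\mathbb P^1$, then $H_2(Y)=\mathbb Z$.
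* Integer coefficients cannot be replaced by rational ones. Let $X=(D\times T)/(\mathbb Z/2)$, where the generator acts on $D$ by the covering involution and on an elliptic curve $T$ by a translation of order two. Then $X$ is aspherical and $H_*(Y;\mathbb Q)\cong H_*(T;\mathbb Q)$, but $X\to S$ has double fibres.
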